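\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\negl}{n^{-\omega(1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Approximable and Approximation Resistant\\ Presidential Type Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A presidential type predicate is a weighted vote $\sign(ax_0+x_1+\cdots+x_n)$ in which ties cannot occur. Huang and Potechin proved that it is approximable when $a$ is at least a constant fraction of $n$ and $n$ is large. They asked whether every presidential type predicate is approximable.

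We prove two results for large $n$. First, the predicate is approximable whenever $a\ge n^{3/5}\log n$. Second, for every fixed $\epsilon>0$, it is unique games hard to approximate whenever $n^{1/3+\epsilon}\le a\le n^{1/2-\epsilon}$. Thus, under the unique games conjecture and $\mathrm{P}\ne\mathrm{NP}$, the answer to their question is no. The exponent $1/3$ is optimal.
\end{abstract}

\section{Introduction}
A uniformly random assignment satisfies a fixed fraction of the constraints of a constraint satisfaction problem (CSP). For some predicates an efficient algorithm can beat this fraction on nearly satisfiable instances, and for others it cannot. There are general characterizations of the two cases, but they are hard to apply to a given predicate.

In this paper we study majority votes in which one voter is heavier than the others. All previous polynomial time results for this family were algorithms. We extend the algorithms to much lighter presidents, and we show that the family also contains hard predicates.

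\subsection{Definitions}
\begin{definition}
Let $1\le a\le n-1$ be integers with $a+n$ odd. The \emph{presidential type predicate} $P_{n,a}$, of arity $n+1$, is
\[
P_{n,a}(x)=\sign(ax_0+S),\qquad S=x_1+\cdots+x_n,\qquad x\in\{-1,1\}^{n+1}.
\]
We call $x_0$ the \emph{president} and the other variables \emph{citizens}.
\end{definition}

Each constraint of an instance of $\CSP(P)$ applies $P$ to literals of distinct variables, and is satisfied if the result is $1$. Since $P_{n,a}$ is odd, a random assignment satisfies half of the constraints on average.

\begin{definition}
An odd predicate $P$ is \emph{approximable} if, for some $\epsilon>0$, a randomized polynomial time algorithm satisfies an expected $1/2+\epsilon$ fraction of the constraints of every $(1-\epsilon)$-satisfiable instance. It is \emph{unique games hard to approximate} if the unique games conjecture implies that, for every $\epsilon>0$, it is NP-hard to distinguish instances of value at least $1-\epsilon$ from instances of value at most $1/2+\epsilon$.
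\end{definition}

\subsection{Our Results}
\begin{theorem}\label{thm:easy}
There is an $n_0$ such that $P_{n,a}$ is approximable whenever $n\ge n_0$ and $a\ge n^{3/5}\log n$.
\end{theorem}

The condition on $a$ cannot be removed.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there is an $n_0$ such that $P_{n,a}$ is unique games hard to approximate whenever $n\ge n_0$ and $n^{1/3+\epsilon}\le a\le n^{1/2-\epsilon}$.
\end{theorem}

\begin{remark}
The predicate is known to be approximable when $n+1\ge 7a^3$ \cite{Hast,CGSSV}. So as the president gains weight, the predicate goes from easy to hard and back to easy. The first change occurs at $a=n^{1/3+o(1)}$. We do not determine what happens between the exponents $1/2$ and $3/5$.
\end{remark}

\subsection{Relationship to Prior Work}
Raghavendra \cite{Rag} showed that a standard semidefinite program is optimal for every CSP under the unique games conjecture. Khot, Tulsiani, and Worah \cite{KTW} characterized hardness through vanishing measures, and both of our proofs use their criterion. A proof of the conjecture was recently announced \cite{UG}. We do not use it, but it would turn Theorem~\ref{thm:hard} into NP-hardness.

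The earlier results on presidential type predicates are as follows.
\begin{enumerate}
\item Hast's criterion \cite{Hast} handles very light presidents. Chou, Golovnev, Shahrasbi, Sudan, and Velusamy \cite{CGSSV} give the explicit range $n+1\ge7a^3$, even for sketching algorithms.
\item Austrin, Benabbas, and Magen \cite{ABM} handled $a=n-1$. Potechin \cite{Pot} handled $a=n-3$ for large $n$.
\item Huang and Potechin \cite{HP} handled $a\ge\delta n$ for each fixed $\delta>0$ and large $n$. This is the closest work, and Theorem~\ref{thm:easy} contains its main theorem.
\end{enumerate}
The form of our rounding scheme comes from \cite{Pot,HP}, as does the idea of tuning it with a polynomial that is close to $1$ away from the origin. What is new is an analysis that allows the degree to be a power of $n$.

Cheraghchi, H{\aa}stad, Isaksson, and Svensson \cite{CHIS} asked whether a balanced linear threshold function can be hard to approximate. Potechin \cite{Pot} built one from several layers of gadgets. Theorem~\ref{thm:hard} shows that majority with one modified weight is already an example. Our use of linear dependencies is related to his use of linear constraints. Our cutoff functions are a standard device for the heat equation (see, e.g., \cite{Jones}).

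\section{Techniques for Analyzing Boolean Predicates}
Throughout, $n$ is large and $\nu=a^2/n$. The letters $c,C$ denote positive constants that may change between occurrences. Logarithms are natural.

\subsection{Fourier Analysis}
Let $F_t$ be the Fourier coefficient of $\sign(a+S)$ at a set of $t$ citizens. Let $e_t$ be the elementary symmetric polynomial in the citizens. Then
\begin{equation}\label{eq:fourier}
P_{n,a}=\sum_{t\text{ odd}}\big(F_te_t+F_{t-1}x_0e_{t-1}\big).
\end{equation}
If $S'=x_2+\cdots+x_n$, then for uniform $x$ and $1\le t\le n$,
\begin{equation}\label{eq:Ft}
F_0=\Pr[|S|<a],\qquad F_t=\E\big[\mathbf 1_{S'=-a}\,x_2\cdots x_t\big].
\end{equation}
We need the ratio $F_{t-1}/F_t$ in two regimes. Both lemmas are proved in Appendix~\ref{app:fourier}.

\begin{lemma}\label{lem:large}
Let $1\le M\le\nu/200$. There is a polynomial $q(l)=\sum_{i=0}^M\rho_i\,l(l-1)\cdots(l-i+1)$ with $|\rho_i|\le(8n/a)(80/\nu)^i$ such that, for $1\le l\le M$,
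\[
F_{2l+1}\ne0,\qquad q(l)=-F_{2l}/F_{2l+1},\qquad |q(l)|\le4n/a.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
Let $\nu\le1$. There are polynomials $\pi_G,\pi_H$ such that $F_{t-1}\pi_G(t)=aF_t\pi_H(t)$ for all odd $t\le n$. Each has the form $\sum_{j=0}^{a}\gamma_j(t/2)_j$, where $(\cdot)_j$ is the rising factorial, $\gamma_0=1$, and $|\gamma_j|\le(C\nu)^j/(2j)!$. The coefficient $\gamma_1$ is $-\nu+O(1/n)$ for $\pi_G$ and $-\nu/3+O(1/n)$ for $\pi_H$.
\end{lemma}

\subsection{Rounding Schemes and Vanishing Measures}
The \emph{KTW polytope} of $P$ consists of the vectors $b$ of biases $b_i=\E x_i$ and pairwise biases $b_{ij}=\E x_ix_j$ of distributions on satisfying assignments.

A \emph{rounding scheme} is a list of continuous functions $f_t$, $t\ge1$, of the biases and pairwise biases of $t$ variables. Each $f_t$ must be invariant under permuting the variables and must change sign when one variable is negated. The \emph{value} of the scheme at $b$ is $\sum_{I\ne\emptyset}\hat P_If_{|I|}(b|_I)$.

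A probability measure on the polytope is \emph{vanishing} if every scheme has average value $0$. This is Definition 1.1 of \cite{KTW}, tested against continuous functions.

\begin{theorem}[\cite{KTW}]\label{thm:KTW}
Let $P$ be odd. If $P$ has a vanishing measure, then it is unique games hard to approximate. Otherwise it is approximable.
\end{theorem}

In particular, $P$ is approximable if some scheme has positive value on the whole polytope.

\section{Proof of Theorem~\ref{thm:easy}}
\subsection{High Level Overview}
Assume $a\ge n^{3/5}\log n$ and fix a point of the polytope. Put
\[
\alpha=b_0,\qquad\beta=\E S,\qquad V=\E S^2-n,\qquad\sigma=\max\{a,\sqrt{\E S^2}\}.
\]
Our scheme has value roughly $a\alpha+\beta K(V)$, where we may choose any polynomial $K$ with $K(0)=0$. By the next lemma, $K$ needs to be close to $1$ only for $V$ between about $a^2$ and $an$. Beyond that range it may grow rapidly. Degree about $\sqrt{n/a}$ suffices for this, while Lemma~\ref{lem:large} allows degree about $a^2/n$. These two bounds meet at $a=n^{3/5}$.

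\begin{lemma}\label{lem:polytope}
We have $a\alpha+\beta\ge1$. If $V\le a^2/20$, then $\alpha\ge7/8$ and $|\beta|\le a/4$. If $V\ge3an$, then $\beta\ge2a$.
\end{lemma}
\begin{proof}
Every satisfying assignment has $ax_0+S\ge1$. If $V\le a^2/20$, then $\E S^2\le a^2/16$. This bounds $\beta$, and it bounds $\alpha$ because $x_0=-1$ forces $S>a$. Finally, $(S+a)(n-S)\ge0$ gives $\E S^2\le(n-a)\beta+an$.
\end{proof}

\subsection{Evaluating the Rounding Scheme}
Let $K(V)=\sum_{l=1}^Mk_lV^l$ with $M\le\nu/200$. Take
\[
f_1=\frac{a+\rho_0}{F_0}\,b_i,\qquad
f_{2l+1}=\frac{2^l\,l!\,k_l}{F_{2l+1}}\sum b_{i_0}b_{i_1i_2}\cdots b_{i_{2l-1}i_{2l}}\quad(1\le l\le M).
\]
The sum runs over the choices of one index and a perfect matching of the other $2l$ indices. All other $f_t$ are zero. For a polynomial $Q=\sum_lQ_lV^l$ of degree at most $M$, write
\[
\widetilde Q=\sum_lq(l)Q_lV^l=\sum_i\rho_iV^iQ^{(i)}.
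\]

\begin{lemma}\label{lem:value}
The value of this scheme is
\[
a\alpha+\beta K(V)+\alpha\big(\rho_0-\widetilde K(V)\big)+O(n^{-3})
+O\Big((|\beta|+\sqrt n)\sum_{j\ge1}(\sigma\sqrt n)^j\big(|K^{(j)}(V)|+\tfrac an|\widetilde K^{(j)}(V)|\big)\Big).
\]
\end{lemma}
\begin{proof}
Since $F_0\ge1/2$ and $F_1\le e^{-\nu/2}$, degree one contributes $(a+\rho_0)\alpha+O(n^{-3})$.

Let $g_0,\dots,g_n$ be centered Gaussians with $\E g_ig_j=\E x_ix_j$. With $u^2=2w$, and with $i,j$ ranging over citizens, put
\[
A(w)=\E\sum_ib_i\prod_{j\ne i}(1+ug_j),\qquad
B(w)=\E\Big[\alpha\prod_j(1+ug_j)+ug_0\sum_ib_i\prod_{j\ne i}(1+ug_j)\Big].
\]
By Wick's formula and \eqref{eq:fourier}, degree $2l+1$ contributes $l!\,k_l\big([w^l]A-q(l)[w^l]B\big)$. Write $A=e^{wV}\sum_jA_jw^j$ and $B=e^{wV}\sum_jB_jw^j$, so that $A_0=\beta$ and $B_0=\alpha$. The degrees above one then contribute exactly
\[
\sum_{j\ge0}\big(A_jK^{(j)}(V)-B_j\widetilde K^{(j)}(V)\big).
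\]

To bound $A_j$ and $B_j$, let $z_j=ug_j+u^2\E[x_jS]$ for $0\le j\le n$, and let $z=(z_1,\dots,z_n)$. Put
\[
\Pi=\prod_{j\ge1}(1+z_j)e^{-z_j},\qquad \Pi_i=e^{-z_i}\prod_{j\ge1,\,j\ne i}(1+z_j)e^{-z_j}.
\]
Tilting the Gaussian measure by $\exp(u\sum_{j\ge1}g_j)$ gives
\[
e^{-wV}A=e^{wn}\,\E\sum_ib_i\Pi_i,\qquad e^{-wV}B=e^{wn}\,\E\Big[\alpha\Pi+z_0\sum_ib_i\Pi_i\Big].
\]
These hold for complex $u$ by analytic continuation. The inequality $|(1+z_j)e^{-z_j}|\le e^{|z_j|^2/2}$ shows that $|\Pi|,|\Pi_i|\le2e^{\|z\|^2/2}$. Hence
\[
\Big|\sum_ib_i\Pi_i\Big|=\Big|\beta\Pi-\sum_ib_iz_i\Pi_i\Big|\le C(|\beta|+\sqrt n)e^{\|z\|^2}.
\]
Now take $|w|=1/(\sigma\sqrt n)$, so that $n|w|=o(1)$. Then $\|z\|^2\le4|w|\sum_{j\ge1} g_j^2+8$, and convexity gives $\E e^{2\|z\|^2}\le C$. Also $\E|z_0|^2\le C/n$. By Cauchy--Schwarz and Cauchy's estimate,
\[
|A_j|+\sqrt n\,|B_j|\le C(|\beta|+\sqrt n)(\sigma\sqrt n)^j.
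\]
The lemma follows because $n^{-1/2}\le a/n$.
\end{proof}

\subsection{Choosing the Rounding Polynomial}
Set $V_1=192an$, $r=\lceil20\sqrt{V_1}/a\rceil$, $p=2\lceil\log n\rceil$, and $M=pr$. Our assumption on $a$ gives $pM=o(\nu)$. We take $K=1-\Phi+W$, where
\[
\Phi(V_1\sin^2\theta)=\Big(\frac{\sin r\theta}{r\sin\theta}\Big)^{2p},\qquad W(V)=\Big(\frac V{6an}\Big)^M.
\]
The Jackson kernel $\Phi$ is a polynomial of degree less than $M$. Its roots are positive and $\Phi(0)=1$. Note that $0\le W\le2^{-M}\le n^{-3}$ when $V\le3an$.

\begin{lemma}\label{lem:deriv}
Let $\lambda=p^2/(a\sigma)$. Put $E=1$ if $V\le a^2/20$, and $E=n^{-3}(1+W)$ otherwise. For all $j\ge0$,
\[
|\Phi^{(j)}(V)|+\tfrac an|\widetilde\Phi^{(j)}(V)|\le CE(C\lambda)^j,\qquad |W^{(j)}(V)|\le(W+n^{-3})(C\lambda)^j.
\]
\end{lemma}
\begin{proof}
The bound on $W$ follows from $M/\max\{V,3an\}\le C\lambda$.

If $V\ge V_1/4$, then
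\[
\sum_l|\Phi_l|V^l=\Phi(-V)\le\big(1+2\sqrt{V/V_1}\big)^{2M}\le2^{-M}W.
\]
Differentiating term by term proves the claim in this case.

Now let $V\le V_1/4$. For complex $|z|\le V_1/2$, the definition of $\Phi$ gives
\begin{equation}\label{eq:Phi}
|\Phi(z)|\le\min\Big\{1,\Big(\frac{a^2}{400|z|}\Big)^p\Big\}\exp\big(Cp\,|\mathrm{Im}\sqrt z|/a\big).
\end{equation}
For $j\le M$, consider the disc of radius $\varrho=j/\lambda=O(V_1/p)$ about $V$.
\begin{itemize}
\item If $V\le a^2/20$, then $\sigma=a$ and $|\mathrm{Im}\sqrt z|\le\sqrt{\varrho+n}$. So the exponent in \eqref{eq:Phi} is $O(\sqrt j)+o(1)$.
\item If $V>a^2/20$, then $|\mathrm{Im}\sqrt z|\le\varrho/\sqrt V$, so the exponent is $O(j)$. When $\varrho\le V/2$, the minimum in \eqref{eq:Phi} is at most $n^{-3}$. When $\varrho>V/2$, we have $j\ge cp^2$, so $1\le n^{-3}e^j$.
\end{itemize}
In both cases Cauchy's estimate gives $|\Phi^{(j)}(V)|\le CE(C\lambda)^j$. Since $\lambda|V|\le pM$, the Leibniz rule gives $|(V^i\Phi^{(i)})^{(j)}|\le CE(C\lambda)^j(CpM)^i$ for $i\le M$. Finally, $\sum_i|\rho_i|(CpM)^i\le Cn/a$ because $pM=o(\nu)$.
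\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We have $\rho_0-\widetilde K=\widetilde\Phi-q(M)W$. Also $\lambda\sigma\sqrt n=o(1)$ and $n/a=o(\sqrt n)$. By Lemmas~\ref{lem:value} and~\ref{lem:deriv}, the value of the scheme is
\[
a\alpha+\beta(1-\Phi+W)+o(1)\,(|\beta|+\sqrt n)(E+W+n^{-3}),
\]
uniformly over the polytope. We apply Lemma~\ref{lem:polytope} in three cases.
\begin{itemize}
\item If $V\le a^2/20$, then $0\le\Phi\le2$ by \eqref{eq:Phi}. The value is at least $7a/8-a/4-o(a)$.
\item If $a^2/20<V<3an$, the value is $a\alpha+\beta+O(n^{-2})\ge1-o(1)$.
\item If $V\ge3an$, then $\beta\ge2a>\sqrt n$. The value is $a\alpha+\beta+(1-o(1))\beta W+O(n^{-2})\ge1-o(1)$.
\end{itemize}
The value is always positive, so Theorem~\ref{thm:KTW} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}
We argue by contradiction along a sequence of pairs $(n,a)$, with $n\to\infty$ and $n^{1/3+\epsilon}\le a\le n^{1/2-\epsilon}$, for which there is no vanishing measure. Thus
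\begin{equation}\label{eq:range}
\nu\le n^{-2\epsilon},\qquad 1/a\le\nu n^{-3\epsilon}.
\end{equation}
The notation of the previous section is no longer in force.

\subsection{High Level Overview}
We use only five vectors and their negatives:
\[
v_0=(1,0),\quad v_1=(\tfrac35,\tfrac45),\quad v_2=(\tfrac35,-\tfrac45),\quad w_1=v_1/3,\quad w_2=v_2/3.
\]
As a heuristic, suppose that a successful algorithm gives mean $\phi(v)$ to the variables with vector $v$. Constraints in which the citizens almost exactly cancel the president force $\phi(v_j)\in\{0,\pm1\}$. Constraints that use linear dependencies force $6\phi(v_0)=5\phi(v_1)+5\phi(v_2)$. Hence $\phi(v_0)=0$, and the algorithm has no advantage.

In the actual proof, $\phi$ is replaced by an arbitrary linear functional on polynomials of degree up to $n+1$. We first use positivity to bound this functional and to extend it to holomorphic test functions. We then derive the two kinds of restriction as approximate identities, and we show that they are incompatible.

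\subsection{Points of the Polytope}
Let $\mathbf r_1$ equal $(1,1/2)$ with probability $4/5$ and $(1,-2)$ otherwise. Let $\mathbf r_2$ be its reflection in the first axis. Then $\E\,\mathbf r_j\mathbf r_j^{\mathsf T}=I$, and
\[
\langle v_0,\mathbf r_j\rangle=1,\qquad\langle v_j,\mathbf r_j\rangle=\pm1,\qquad\langle w_j,\mathbf r_j\rangle=\pm\tfrac13,\qquad\langle w_{3-j},\mathbf r_j\rangle\in\{\tfrac1{15},\tfrac{11}{15}\}.
\]
\emph{Family $j$} consists of $v_0,v_j,w_1,w_2$. We attach the formal variables $y,y_j,z_1,z_2$ to these vectors. The letter $\psi$ denotes any of the variables, and $x$ denotes $y$ or $y_j$.

A \emph{crowd} is a multiset of at most $n$ signed vectors from one family. We identify it with the polynomial $K=\prod(1\pm\psi)$ that has one factor for each member, and we write $Z(K)$ for the sum of its vectors. In family $j$, the \emph{depth} of a vector $Z$ is the smallest value taken by $\langle Z,\mathbf r_j\rangle$.

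\begin{lemma}\label{lem:feasible}
Give the president a vector $\tau_0\in\{\pm v_0,\pm v_j\}$. Give the citizens the vectors $\tau_i$ of a crowd $K$ in family $j$, padded with zero vectors. If $a\tau_0+Z(K)$ has depth at least $21$, then $b_i=\langle\tau_i,v_0\rangle$ and $b_{ii'}=\langle\tau_i,\tau_{i'}\rangle$ define a point of the KTW polytope.
\end{lemma}
\begin{proof}
We first show that there are $m\ge1$ pairwise independent bits, each equal to $1$ with probability $p$, whose number of ones always exceeds $mp-2$. Consider distributions for this number that have mean $mp$. The one supported on $\{\lfloor mp-p\rfloor,m\}$ has variance at least $mp(1-p)$. The one supported on $\{\lfloor mp\rfloor,\lceil mp\rceil\}$ has variance at most $mp(1-p)$. Mix them to get variance exactly $mp(1-p)$, and place the ones uniformly at random.

Now sample $\mathbf r_j$ and give voter $i$ the conditional mean $\langle\tau_i,\mathbf r_j\rangle$. Apply the construction independently to the five classes $\pm w_1,\pm w_2,0$. All other votes are determined. The moments are as claimed, and the weighted vote is at least $21-5\cdot4>0$.
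\end{proof}

To such a point we associate the polynomial obtained from \eqref{eq:fourier} by substituting for each voter its signed formal variable, or $0$. The value of any rounding scheme at the point is a fixed linear functional of this polynomial. Indeed, $f_t$ vanishes if one of its voters has vector $0$. Otherwise it equals the product of the signs times a number that depends only on the multiset of unsigned vectors.

Since there is no vanishing measure, $0$ is not in the convex hull of these finitely many polynomials. So some linear functional $\mathcal E$ is positive on all of them. Writing $Q^{=t}$ for the homogeneous part of degree $t$, put
\[
G[Q]=\sum_{t\text{ odd}}F_t\,\mathcal E[Q^{=t}],\qquad H[Q]=\sum_{t\text{ odd}}F_{t-1}\,\mathcal E[Q^{=t}].
\]
Both functionals vanish on even polynomials. If $x$ is the variable of $v\in\{v_0,v_j\}$, then
\begin{align}
G[K]\pm H[xK]&>0&&\text{if $\pm av+Z(K)$ has depth at least $21$},\label{eq:pos1}\\
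|H[xK]|&<G[K]&&\text{if $Z(K)$ has depth at least $a+21$}.\label{eq:pos2}
\end{align}

\subsection{Test Functions}
For each variable $\psi$, put $s=\psi^2$ and $\zeta=1-s$. Multiplying a crowd by $\zeta$ adds an opposite pair and does not change its depth. We write $\zeta^p$ with a multi-index $p$. Define
\[
\Ch_d=\tfrac12\big((1+\psi)^d+(1-\psi)^d\big),\qquad\Sh_d=\tfrac12\big((1+\psi)^d-(1-\psi)^d\big),\qquad T_d=\Sh_d/\Ch_d.
\]
Let $\ell=\lfloor\sqrt n/\log n\rfloor$. An integer $d\ge21$ is \emph{admissible} if $d\le n^{1/2-c}$, or if $\psi=y$ and $d=\ell$. Each variable has a scale $N$ and a horizon $L$:
\[
(N,L)=(\ell^2,\ n/20)\ \text{ for }y,\qquad(N,L)=(n/\log^6n,\ n/\log^4n)\ \text{ for the others}.
\]
It also has the domains $D_\theta=\{s:|s|<2+\theta,\ \mathrm{Re}\,s>-\theta(|s|+1/N)\}$.

\begin{definition}
A \emph{test function} is a sequence $X$, indexed by $n$, of functions of the squares of the variables in one family. For some $\theta>0$ independent of $n$, these functions must be holomorphic and bounded by $n^{o(1)}$ on the product of the domains $D_\theta$. Their Taylor coefficients must be real. We expand $X=\sum_pX_p\zeta^p$.
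\end{definition}

We shrink $\theta$ whenever convenient. Let $\D=1+\sum_\psi\psi\,\partial_\psi$. The next four lemmas are proved in Appendix~\ref{app:test}.

\begin{lemma}\label{lem:test}
Let $X$ be a test function and let $d$ be admissible.
\begin{enumerate}
\item $\D X$ is a test function.
\item We have $|X_p|\le\bar X_p$ for a test function $\bar X=n^{o(1)}\prod_\psi\Gamma(\psi)$, where $\Gamma=\sum_{p\ge0}e^{-cp/N}\zeta^p/(p+1)$.
\item The functions $1/\Ch_d$ and $\psi/\Sh_d$ have nonnegative coefficients in $\zeta$. On $D_\theta$,
\[
|1/\Ch_d|\le Ce^{-cd|\psi|},\qquad|T_d|\asymp\min\{1,d|\psi|\}.
\]
If $d\ge a$, then also $|1-T_d/(d\psi)|\asymp\min\{1,d^2|\psi|^2\}$.
\end{enumerate}
\end{lemma}

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$, equals $0$ on $[1/2,\infty)$, and satisfies $|\chi^{(i)}|\le C^ii!^{3/2}$. This is a standard Gevrey cutoff. Let $X^\flat$ be obtained from $X$ by multiplying each $X_p$ by $\prod_\psi\chi(p_\psi/L)$.

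Put $K_q=(1+y)^\ell(1-y^2)^q$ and $R=1/\Ch_\ell(y)$. By \eqref{eq:pos2} we can scale $\mathcal E$ so that
\begin{equation}\label{eq:norm}
G[\Sh_\ell(y)R^\flat]=\sum_qR^\flat_q\,G[K_q]=1.
\end{equation}

\begin{lemma}\label{lem:harnack}
\begin{enumerate}
\item Let $m$ be a multilinear monomial and let $p\le L$ coordinatewise. Then $|G[m\zeta^p]|$ and $|H[xm\zeta^p]|$ are at most $n^{C}$.
\item Let $q\le L$, and let $p\le L$ range over exponents of the variables other than $y$. Then
\[
\sum_pG[K_q\zeta^p]\prod_\psi(p_\psi+1)^{-1}\le n^{o(1)}G[K_q].
\]
\end{enumerate}
\end{lemma}

For a series $Q$ in the basis $m\zeta^p$, let $\|Q\|$ be the sum of the absolute values of its coefficients. From now on we evaluate $G[Q]$ and $H[xQ]$ after discarding the terms in which some $p_\psi$ exceeds $L$. Both are then at most $n^C\|Q\|$ in absolute value.

The next lemma lets us divide an inequality between crowds by a polynomial. Note that $(1\pm\psi)^d/\Ch_d=1\pm T_d$.

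\begin{lemma}\label{lem:divide}
Fix boundedly many variables $\psi_i$, not necessarily distinct, and admissible $d_i$. Let $\Lambda,\Lambda'$ be fixed linear combinations of the maps $Q\mapsto G[KQ]$ and $Q\mapsto H[xKQ]$, where $K$ ranges over the crowds $\prod_i(1\pm\psi_i)^{d_i}$. Let $\Pi=\prod_i\Pi_i$, where $\Pi_i$ is $\Ch_{d_i}(\psi_i)$ or $\Sh_{d_i}(\psi_i)/\psi_i$.

Suppose that $|\Lambda[\zeta^p]|\le\Lambda'[\zeta^p]$ for all $p\le L$. Then for all test functions $X,\bar X$ with $|X_p|\le\bar X_p$,
\[
|\Lambda[X/\Pi]|\le\Lambda'[\bar X/\Pi]+\negl.
\]
\end{lemma}

The Fourier coefficients enter only through the following lemma.

\begin{lemma}\label{lem:GH}
For every test function $X$ there are test functions $X',X''$ such that
\[
H[xX^G]=aG[xX^H]+\negl,
\]
where $X^G=X-\frac\nu2\D X+\nu^2X'$ and $X^H=X-\frac\nu6\D X+\nu^2X''$.
\end{lemma}

Define
\[
\mu=n^\gamma,\qquad\gamma=\sup_X\ \limsup_{n}\frac{\log|G[yX]|}{\log n},
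\]
where $X$ ranges over all test functions in both families. Lemma~\ref{lem:harnack} gives $\gamma<\infty$. By \eqref{eq:norm} and Lemma~\ref{lem:cutoff} below, $G[T_\ell(y)]=1+o(1)$. Since $T_\ell(y)/(\ell y)$ is a test function, $\gamma\ge-1/2$. Errors of size $\negl$ can therefore be ignored.

We write $O^*(M)$ for a quantity bounded by $n^{o(1)}M$, where the $o(1)$ may depend on the test function. Thus $G[yX]=O^*(\mu)$. We will reach a contradiction by finding a fixed $\eta>0$ such that
\begin{equation}\label{eq:goal}
G[yX]=O^*(n^{-\eta/2}\mu)\quad\text{for every test function }X.
\end{equation}

\subsection{Consequences of Positivity}
In this subsection, $X$ is an arbitrary test function.

\begin{lemma}\label{lem:bounds}
Let $a\le d\le n^{1/2-c}$. Let $T$ be a product of at most three factors $T_{d_i}(\psi_i)$ with $21\le d_i\le d$. Let $\Lambda$ be $G$ or $H[x\,\cdot\,]$. Then $\Lambda[yTX]=O^*(\mu)$ and $\Lambda[TX]=O^*(d\mu)$.
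\end{lemma}
\begin{proof}
All the crowds $(1+y)^{5d}\prod_i(1\pm\psi_i)^{d_i}\zeta^p$ satisfy \eqref{eq:pos2}. Averaging over the signs gives
\[
\Big|\Lambda\Big[(1+y)^{5d}\prod_i\Sh_{d_i}(\psi_i)\,\zeta^p\Big]\Big|\le G\Big[(1+y)^{5d}\prod_i\Ch_{d_i}(\psi_i)\,\zeta^p\Big].
\]
Divide by $\prod_i\Ch_{d_i}(\psi_i)$ and by $\Sh_{5d}(y)/y$. By parity, this gives $|\Lambda[yTX]|\le G[y\bar X]$. Using $\Ch_{5d}(y)$ in place of $\Sh_{5d}(y)/y$ gives $|\Lambda[TX]|\le G[T_{5d}(y)\bar X]=O^*(d\mu)$.
\end{proof}

\begin{lemma}[Linear dependencies]\label{lem:null}
Consider two or three vectors of a family, with variables $\psi_i$. Suppose that their combination with coefficients $\pm d_i$ is zero, where $21\le d_i\le n^{1/2-c}$. Let $\Theta_i=\pm T_{d_i}(\psi_i)$, with the same signs, and let $Q$ be the odd part of $\prod_i(1+\Theta_i)$. Then $G[QX]=O^*(a\mu)$.
\end{lemma}
\begin{proof}
The crowd $(1+y)^{2a}\prod_i(1\pm\psi_i)^{d_i}$ has depth $2a$. So does the crowd in which all the signs $\pm$ are reversed. Apply \eqref{eq:pos2} to both and divide by the factors $\Ch$. We get $|G[QX]|\le G[T_{2a}(y)Q'\bar X]$, where $Q'$ is the even part of the product. The right side is $O^*(a\mu)$ by Lemma~\ref{lem:bounds}, since $T_{2a}(y)/(ay)$ is a test function.
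\end{proof}

\begin{lemma}[Presidents]\label{lem:pres}
Let $u[X]=G[xX]$ and $a\le d\le n^{1/2-c}$.
\begin{enumerate}
\item If $Y(x)$ is a test function with $|Y|\le C\min\{1,d^2|x|^2\}$, then $u[YX]=O^*(d^2\mu/n)$.
\item We have
\[
\frac{G[T_d(x)X]}d=u[X]+\frac{d^2}{3n}\Big(u[\D X]+O^*\big((d^2/n+n^{-2\epsilon})\mu\big)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq:pos1} to the presidents $\pm v$ and the crowds $(1\mp x)^a(1+y)^{21}\zeta^p$. Dividing by $\Ch_a(x)\Ch_{21}(y)$ gives
\[
\big|H[xX]-G[T_a(x)X]\big|\le G[T_{21}(y)\bar X]-H[xT_a(x)T_{21}(y)\bar X]=O^*(\mu),
\]
where the last step uses Lemma~\ref{lem:bounds}. Put $\tau_d=T_d(x)/(dx)$. Applying this bound to $X^G$ and using Lemma~\ref{lem:GH}, we get
\begin{equation}\label{eq:tight}
u[X^H]=u[\tau_aX^G]+O^*(\mu/a).
\end{equation}
The right side is $O^*(\mu)$ by Lemma~\ref{lem:bounds}. Hence $u[X]=O^*(\mu)+\nu\,u[X_1]$ for another test function $X_1$. Iterating a bounded number of times and then using Lemma~\ref{lem:harnack}, we find that $u[X]=O^*(\mu)$.

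Now \eqref{eq:tight} and \eqref{eq:range} give
\[
u[(1-\tau_a)X^G]=-\tfrac\nu3u[\D X]+O^*(\nu n^{-2\epsilon}\mu).
\]
Since $(X^G-X)/\nu$ is a test function, it follows that $u[(1-\tau_a)X]=O^*(\nu\mu)$ for every $X$. Applying this bound to $(X^G-X)/\nu$ yields
\begin{equation}\label{eq:transport}
u[(1-\tau_a)X]=-\tfrac\nu3u[\D X]+O^*(\nu n^{-2\epsilon}\mu).
\end{equation}
For item 1, Lemma~\ref{lem:test} shows that $a^2Y/(d^2(1-\tau_a))$ is a test function. So \eqref{eq:transport} applies.

For item 2, put $Y_d=a^2(1-\tau_d)/(d^2(1-\tau_a))$. This function is holomorphic and bounded on $D_\theta$ and on the disc $|dx|\le1$. Also $Y_d(0)=1+O(a^{-2})$. Hence $Y_d-Y_d(0)$ and $x\partial_xY_d$ satisfy the hypothesis of item 1. Now apply \eqref{eq:transport} to $Y_dX$.
\end{proof}

\subsection{Smooth Test Functions}
Let $\kappa=\epsilon/10$ and $0<\eta\le\kappa$. Put
\[
\xi_0=y,\qquad\xi_1=3z_1,\qquad\xi_2=3z_2,\qquad t_j=n\xi_j^2.
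\]
A test function $B(y,z_1,z_2)$ is \emph{$\eta$-smooth} if $B\prod_j(n^{-2\eta}t_j)^{m_j}$ is a test function for all fixed $m_0,m_1,m_2\ge0$. This class is closed under $\D$.

Put $u_j[B]=G[\xi_jB]$. For $d=\lfloor n^{1/2-\eta}\rfloor$, the function $d\xi_jB/T_d$ is a test function, where $T_d$ is taken in the variable of $\xi_j$. So Lemma~\ref{lem:bounds} gives $u_j[B]=O^*(\mu)$.

\begin{lemma}\label{lem:smooth}
If $\eta$ is small enough in terms of $\epsilon$, then $G[yB]=O^*(n^{-\eta}\mu)$ for every $\eta$-smooth $B$.
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to $O^*(n^{-2\kappa+C\eta}\mu)$ on all $\eta$-smooth $B$, where $C$ is absolute. Let $d$ be one of the first four multiples of $\lfloor n^{1/2-\kappa}\rfloor$, and let $h=d^2/n$. Then $h\asymp n^{-2\kappa}$ and $a/d=O(n^{-9\kappa})$.

\medskip\noindent\emph{Step 1: the presidents.} Let $j\in\{1,2\}$ and $x=y_j$. Since $v_j=3w_j$, Lemma~\ref{lem:null} gives
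\[
G[T_d(x)B]=G[T_{3d}(z_j)B]+O^*(a\mu).
\]
Expand the left side by Lemma~\ref{lem:pres}. On the right side, use
\[
T_{3d}(z_j)=d\xi_j\big(1-ht_j/3+O(h^2|t_j|^2+|t_j|/n)\big).
\]
The result is
\[
u[B]-u_j[B]+\tfrac h3\big(u[\D B]+u_j[t_jB]\big)=O^*(n^{-4\kappa+4\eta}\mu).
\]
Comparing two values of $d$ gives $u[B]\approx u_j[B]$ and $u[\D B]\approx-u_j[t_jB]$. Therefore
\begin{equation}\label{eq:T}
u_j[t_jB]\approx-u_j[\D B].
\end{equation}
The same holds for $j=0$, by expanding $G[T_d(y)B]$ in the same two ways.

\medskip\noindent\emph{Step 2: the linear dependency.} We have $-6v_0+15w_1+15w_2=0$. Put
\[
(\lambda_0,\lambda_1,\lambda_2)=(-6,5,5),\qquad U_j=\lambda_ju_j,\qquad r_j=\lambda_j^2t_j.
\]
Let $\Theta_0=-T_{6d}(y)$, $\Theta_1=T_{15d}(z_1)$, and $\Theta_2=T_{15d}(z_2)$. The expansion of $w\coth w$ gives
\[
E_j:=\frac{d\lambda_j\xi_j}{\Theta_j}=1+\frac{hr_j}3-\frac{h^2r_j^2}{45}+\frac{2h^3r_j^3}{945}+O\big(h^4|t_j|^4+|t_j|/n\big).
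\]
Apply Lemma~\ref{lem:null} with $X=E_0E_1E_2B$. With $\{i,j,k\}=\{0,1,2\}$, we obtain
\[
\sum_jU_j[E_iE_kB]+hn\lambda_0\lambda_1\lambda_2\,G[\xi_0\xi_1\xi_2B]=O^*(a\mu/d).
\]
Up to an error $O^*(n^{-8\kappa+C\eta}\mu)$, the left side is a cubic polynomial in $h$. Our four values of $d$ determine its coefficients.

Call a triple $(Q_0,Q_1,Q_2)$ of forms in $t_0,t_1,t_2$, all of the same degree, a \emph{relation} if $\sum_jU_j[Q_jB]\approx0$. The coefficients of $1$, $h^2$, and $h^3$ show that $(1,1,1)$, $(\Phi_j)$, and $(\Psi_j)$ are relations, where
\[
\Phi_j=r_i^2+r_k^2-5r_ir_k,\qquad\Psi_j=2(r_i^3+r_k^3)-7r_ir_k(r_i+r_k).
\]

\medskip\noindent\emph{Step 3: elimination.} A relation may be multiplied by a common form. Moreover, if $(Q_j)$ is a relation of degree $m$, then $(t_jQ_j)$ is a relation. Indeed, by \eqref{eq:T},
\[
\sum_jU_j[t_jQ_jB]\approx-\sum_jU_j[Q_j(\D+2m)B]\approx0.
\]
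Write $U_jQ$ for the functional $B\mapsto U_j[QB]$, and put $Y=U_0(t_0-t_1)$. The relations $(t_j-t_1)$ and $((t_j-t_1)(t_j-t_2))$ give
\[
U_2(t_2-t_1)\approx-Y,\qquad Y(t_0-t_2)\approx0.
\]
The relations $((t_j-t_1)\Phi_j)$ and $((t_j-t_1)\Psi_j)$ now give $Y(\Phi_0-\Phi_2)\approx0$ and $Y(\Psi_0-\Psi_2)\approx0$. We may substitute $t_2=t_0$ in these. They become
\[
Yt_0(61t_0-5r_1)\approx0,\qquad Yt_0\big(5642t_0^2-427t_0r_1-7r_1^2\big)\approx0.
\]
At $r_1=61t_0/5$ the quadratic equals $-609.28\,t_0^2$. So $Yt_0^3=U_0t_0^3(t_0-t_1)\approx0$. By symmetry, $U_0t_0^3(t_0-t_2)\approx0$.

The form $\Phi_2-\Phi_1$ is divisible by $t_2-t_1$. So multiplying the relation $(\Phi_j-\Phi_1)$ by $t_0^3$ gives $U_0t_0^3(\Phi_0-\Phi_1)\approx0$. Here we may substitute $t_1=t_2=t_0$, which turns $\Phi_0-\Phi_1$ into $704t_0^2$. Hence $u_0[t_0^5B]\approx0$. Five applications of \eqref{eq:T} give
\begin{equation}\label{eq:ode}
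u_0[\D(\D+2)(\D+4)(\D+6)(\D+8)B]\approx0.
\end{equation}

\medskip\noindent\emph{Step 4: integration.} Let $B_\lambda(\psi)=B(\lambda\psi)$, with all variables scaled, and let $\delta=n^{-\eta}$. For $m\ge0$,
\[
B=\delta^{m+1}B_\delta+\int_\delta^1\lambda^m(\D+m)B_\lambda\,d\lambda.
\]
Apply this identity for $m=0,2,4,6,8$ in turn. Each boundary term contributes $O^*(\delta\mu)$ to $u_0[B]$. The remaining integrand has the form in \eqref{eq:ode}, with $B$ replaced by $B_\lambda$ for some $\lambda\ge n^{-5\eta}$. These functions are $6\eta$-smooth. Our bounds are uniform in $\lambda$, since a test function may use the worst $\lambda$ for each $n$. Thus $u_0[B]=O^*\big((n^{-\eta}+n^{-2\kappa+C\eta})\mu\big)$, and we take $\eta$ small.
\end{proof}

\subsection{Removing the Smoothness Assumption}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\eta$ as in Lemma~\ref{lem:smooth}. Put $d=\lfloor n^{1/2-\eta/2}\rfloor$ and $d'=\lfloor n^{1/2-\eta}\rfloor$. Let $J_0,J_1,J_2$ be the function $1/\Ch_{d'}$ in the variables $y,z_1,z_2$ respectively. Let $X(y,z_1,z_2)$ be a test function with nonnegative coefficients.

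By item 1 of Lemma~\ref{lem:pres},
\begin{equation}\label{eq:J0}
G[yX]=G[yJ_0X]+O^*(n^{-2\eta}\mu).
\end{equation}
Let $j\in\{1,2\}$. In family $3-j$, the crowds $(1+z_j)^{30d}(1-y)^d$ and $(1-z_j)^{30d}(1+y)^{30d}$ have depth at least $d$. By \eqref{eq:pos2} and Lemma~\ref{lem:divide}, up to negligible errors,
\[
G[T_d(y)X]\le G[T_{30d}(z_j)X],\qquad G[T_{30d}(z_j)J_jX]\le G[T_{30d}(y)J_jX].
\]
The function $T_{30d}(z_j)(1-J_j)/T_{d'}(z_j)$ is a test function. So by Lemma~\ref{lem:bounds}, the two middle terms differ by $O^*(d'\mu)$. By item 1 of Lemma~\ref{lem:pres}, the outer terms equal $dG[yX]$ and $30dG[yJ_jX]$, up to $O^*(dn^{-\eta}\mu)$. Hence
\begin{equation}\label{eq:Jj}
G[yX]\le30\,G[yJ_jX]+O^*(n^{-\eta/2}\mu).
\end{equation}
The function $\Gamma(y)J_0J_1J_2$ is $\eta$-smooth. So \eqref{eq:J0}, \eqref{eq:Jj}, and Lemma~\ref{lem:smooth} give $G[y\Gamma(y)]\le O^*(n^{-\eta/2}\mu)$.

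Finally, let $X$ be any test function. Divide the inequalities $G[K_q\zeta^p]\ge0$ by $\Sh_\ell(y)/y$. This gives $|G[yX]|\le G[y\bar X]+\negl$.

Next, multiply item 2 of Lemma~\ref{lem:harnack} by the $q$th coefficient of $(y\Gamma(y)/\Sh_\ell(y))^\flat$ and sum over $q$. Removing the cutoffs as in the proof of Lemma~\ref{lem:divide}, we get $G[y\bar X]\le n^{o(1)}G[y\Gamma(y)]+\negl$.

This proves \eqref{eq:goal}, which contradicts the definition of $\mu$. So a vanishing measure exists for all large $n$, and Theorem~\ref{thm:KTW} completes the proof.
\end{proof}

\section{Conclusions}
We have shown that presidential type predicates are approximable for $a\ge n^{3/5}\log n$ and unique games hard to approximate for $n^{1/3+\epsilon}\le a\le n^{1/2-\epsilon}$. Several questions remain.
\begin{enumerate}
\item What happens for $n^{1/2}\le a\le n^{3/5}$? Is there a single threshold in this range?
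\item Our vanishing measures come from duality. Can one be written down explicitly?
\item What is the smallest arity of a presidential type predicate that is hard to approximate? Our proof gives no explicit bound.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABM} P. Austrin, S. Benabbas, and A. Magen. On quadratic threshold CSPs. \emph{Discrete Math. Theor. Comput. Sci.} 14(2):205--228, 2012.
\bibitem{CHIS} M. Cheraghchi, J. H{\aa}stad, M. Isaksson, and O. Svensson. Approximating linear threshold predicates. ECCC TR10-132, 2010.
\bibitem{CGSSV} C.-N. Chou, A. Golovnev, A. Shahrasbi, M. Sudan, and S. Velusamy. Sketching approximability of (weak) monarchy predicates. arXiv:2205.02345, 2022.
\bibitem{Hast} G. Hast. \emph{Beating a Random Assignment}. PhD thesis, KTH, 2005.
\bibitem{HP} N. Huang and A. Potechin. On the approximability of presidential type predicates. \emph{APPROX/RANDOM 2020}, 58:1--58:20. arXiv:1907.04451.
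\bibitem{Jones} B. F. Jones. A fundamental solution for the heat equation which is supported in a strip. \emph{J. Math. Anal. Appl.} 60, 1977.
\bibitem{KTW} S. Khot, M. Tulsiani, and P. Worah. A characterization of approximation resistance. arXiv:1305.5500. See also: A characterization of strong approximation resistance, \emph{STOC 2014}.
\bibitem{UG} OpenAI. The Unique Games Theorem. Preprint, September 2026.
\bibitem{Pot} A. Potechin. On the approximation resistance of balanced linear threshold functions. \emph{STOC 2019}. arXiv:1807.04421.
\bibitem{Rag} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC 2008}.
\end{thebibliography}

\appendix
\section{Missing Proofs from Section 2}\label{app:fourier}
\begin{proof}[Proof of Lemma~\ref{lem:large}]
Multiply the integrand in \eqref{eq:Ft} by $S'$. This gives
\[
(n-t)F_{t+1}+aF_t+(t-1)F_{t-1}=0,
\]
and we also have $F_1>0$. Define $q_0(z)=0$ and
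\[
q_{J+1}(z)=\frac{n-z}{a-(z-1)q_J(z-1)}.
\]
Let $R=\nu/20$. By induction on $J\le R$, the function $q_J$ is holomorphic and bounded by $4n/a$ on $|z|\le2R-J$. Indeed, the denominator has modulus at least $a/2$ there. The recurrence shows that $F_{t+1}\ne0$ and $q_J(t)=-F_t/F_{t+1}$ for $1\le t\le J$.

Let $q$ interpolate the function $q_{2M}(2l)$ at $l=0,\dots,M$. Its Newton coefficients are
\[
\rho_i=\frac1{2\pi\mathrm i}\oint_{|l|=R/2}\frac{q_{2M}(2l)\,dl}{l(l-1)\cdots(l-i)}.
\]
Since $M\le R/4$, we get $|\rho_i|\le(8n/a)(4/R)^i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $t=2l+1$, Fourier inversion in \eqref{eq:Ft} gives
\[
(F_t,\ F_{t-1})=\frac{(-1)^l}{2\pi}\int_{-\pi}^\pi\Big(\cos a\theta,\ \frac{\sin a\theta\cos\theta}{\sin\theta}\Big)\sin^{2l}\theta\,\cos^{n-1-2l}\theta\,d\theta.
\]
Let $b\in\{0,1\}$ be the parity of $a$. By the Chebyshev expansions, each of $\cos a\theta$ and $\sin a\theta\cos\theta/(a\sin\theta)$ has the form $\cos^b\theta\sum_{j\le a}\alpha_j\sin^{2j}\theta$. Here $\alpha_0=1$ and $|\alpha_j|\le(Ca)^{2j}/(2j)!$. The coefficient $\alpha_1$ is $-a^2/2+O(1)$ for the first function and $-a^2/6+O(1)$ for the second.

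The exponent $n-1+b-2l$ is even. By the beta integral, inserting $\sin^{2j}\theta$ multiplies $\int\sin^{2l}\theta\cos^{n-1+b-2l}\theta\,d\theta$ by $(t/2)_j/((n+1+b)/2)_j$. So we may take $\gamma_j=\alpha_j/((n+1+b)/2)_j$.
\end{proof}

\section{Missing Proofs from Section 4}\label{app:test}
\begin{proof}[Proof of Lemma~\ref{lem:test}]
Multiplication by any complex $\lambda$ with $|\lambda-1|\le c\theta$ maps $D_{\theta/2}$ into $D_\theta$. Cauchy's estimate in $\lambda$ gives item 1. It also shows that $s^j\partial_s^jX/j!$ is bounded by $C^j\sup|X|$ on the smaller domain.

On $\partial D_\theta$ we have $\log|\zeta|\ge c(|s|+1/N)$. In one variable, it follows that
\begin{equation}\label{eq:coef}
|X_p|=\Big|\frac1{2\pi\mathrm i}\oint X\zeta^{-p-1}d\zeta\Big|\le\frac{Ce^{-cp/N}}{p+1}\sup|X|.
\end{equation}
We apply this in each variable. Also $\Gamma=-\log(1-\varrho\zeta)/(\varrho\zeta)$ with $\varrho=e^{-c/N}$, and this is $O(\log n)$ on a smaller domain. This proves item 2.

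The zeros of $\Ch_d$ and $\Sh_d/\psi$ are purely imaginary. So their reciprocals are positive multiples of products of factors $1/(1+\lambda-\lambda\zeta)$ with $\lambda>0$. These have nonnegative coefficients.

If $d|\psi|\le1$, the estimates follow from $T_d=\tanh(d\,\mathrm{artanh}\,\psi)$ and $\Ch_d=\zeta^{d/2}\cosh(d\,\mathrm{artanh}\,\psi)$. Elsewhere in $D_\theta$ we may assume that $|\arg\psi|\le\pi/3$. There $|1+\psi|\ge e^{c|\psi|}$ and $|(1-\psi)/(1+\psi)|\le e^{-c|\psi|}$, which gives the first two estimates. The third follows from the second when $d|\psi|$ is large. When $d|\psi|$ is bounded, it holds because the nonzero roots of $\tanh w=w$ are purely imaginary and have modulus greater than $4$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $X$ be a function of one variable $s$ that is holomorphic and bounded by $n^{O(1)}$ on $D_\theta$. For $0\le j\le i\le L/100$,
\[
\|s^i\partial_s^j(X-X^\flat)\|\le\negl\,C^ii!^{3/2}L^{j-i}.
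\]
Consequently, $\|Q(X-X^\flat)\|=\negl$ for every polynomial $Q(\psi)$ of degree $O(\sqrt L)$ whose $m$th coefficient is at most $n^{O(1)}(C\sqrt L)^m/m!$ in absolute value.
\end{lemma}
\begin{proof}
Up to a sign and a shift, the coefficients in question are the $i$th differences of
\[
p\mapsto p(p-1)\cdots(p-j+1)\big(1-\chi(p/L)\big)X_p.
\]
We have $|\arg\zeta|\le C|s|$ on $\partial D_\theta$. So the integral in \eqref{eq:coef} extends $X_p$ holomorphically to a sector $|\mathrm{Im}\,p|\le c\,\mathrm{Re}\,p$, with the bound $n^{O(1)}e^{-c\,\mathrm{Re}\,p/N}$.

By Cauchy's estimate and the Leibniz rule, the $i$th derivative of the displayed function is at most $n^{O(1)}C^ii!^{3/2}L^{j-i}e^{-cp/N}$. It vanishes for $p<L/4$. Summing over $p$ and using $L/N\ge c\log^2n$ proves the first claim. The second claim follows from the case $j=0$, since $\sum_iC^ii!^{3/2}/(2i)!$ converges.
\end{proof}

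\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
Since $K=\frac12K(1+\psi)+\frac12K(1-\psi)$, the value of $G$ is a martingale when members with random signs are added to a crowd. Start from $K_q$ and add members of one type after another. Abort if the net number added of type $v_0$ falls below $-2$, or if the net number of another type exceeds $\ell/10$ in absolute value. Every crowd that we meet has depth at least $\ell/2$, so $G$ is positive on it. Thus, for any stopping rule that uses at most $n$ members in total,
\begin{equation}\label{eq:stop}
G[K_q]\ge\sum_{K'}\Pr[\text{stop at }K_qK']\,G[K_qK'].
\end{equation}
For a variable other than $y$, a walk of $O(L)$ steps aborts with probability $\negl$.

For item 2, let each variable other than $y$ either take no steps or use the following rule, for a power of two $A\le L$. At each return to zero at a time $2p$ with $A\le p<2A$, stop with probability $\delta/\sqrt A$. Stop in any case at time $4A$.

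The walk is at zero at time $2p$ with probability at least $c/\sqrt A$. The probability that it would be at zero at that time but has stopped earlier is at most
\[
\frac\delta{\sqrt A}\sum_{A\le p'<p}\frac C{\sqrt{p'(p-p')}}\le\frac{C\delta}{\sqrt A}.
\]
So for a small constant $\delta$, it stops at $\zeta^p$ with probability at least $c/A$. Summing \eqref{eq:stop} over the $O(\log^3n)$ choices of rules proves item 2.

For item 1, call a crowd $K'$ \emph{short} if each type has at most $2L+2$ members and net number in $[-2,2]$. By the ballot theorem and the local limit theorem, \eqref{eq:stop} gives $G[K_qK']\le n^CG[K_q]$ for every short $K'$. In particular, $G[K_q]\le n^CG[K_{q'}]$ whenever $q'\le L/5\le q\le L$. The indices $q'\le L/5$ carry mass $1-o(1)$ in $R^\flat$. So \eqref{eq:norm} gives $G[K_q]\le n^C$ for $L/5\le q\le L$.

Now work in the variable $y$. Let $Y=1-\Ch_\ell R^\flat=\Ch_\ell(R-R^\flat)$. This is a polynomial that is divisible by $\zeta^{\lfloor L/4\rfloor}$. From the identity $\Ch_\ell\Sh_{\ell+1}-\Sh_\ell\Ch_{\ell+1}=y\zeta^\ell$ we get
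\[
1=\Big(R^\flat+\frac{Y\,\Sh_{\ell+1}}{y\zeta^\ell}\Big)\Ch_\ell-\frac{Y\,\Sh_\ell}{y\zeta^\ell}\,\Ch_{\ell+1}.
\]
Both fractions are polynomials in $\zeta$ with exponents in $[L/5,L]$. By Lemma~\ref{lem:cutoff}, they have norm $\negl$.

Multiply this identity by $m\zeta^p$, and write each factor $\psi$ of $m$ as $\frac12(1+\psi)-\frac12(1-\psi)$. This expresses $m\zeta^p$ as a combination of crowds $K_qK'$, with $K'$ short, and of their images under negating all variables. For each $q$, the coefficients have total size at most $C(R^\flat_q+\mathbf 1_{L/5\le q\le L})$. Negation preserves $|G[K]|$ and $|H[xK]|$. Item 1 now follows from \eqref{eq:pos2}, \eqref{eq:norm}, and the bounds above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divide}]
Since $1/\Pi$ has nonnegative coefficients, the hypothesis gives $|\Lambda[(X/\Pi)^\flat]|\le\Lambda'[(\bar X/\Pi)^\flat]$. No terms are discarded in evaluating either side. It remains to show that $\|K(X/\Pi)^\flat-KX/\Pi\|=\negl$, and the same for $\bar X$.

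By Cauchy's integral formula, it suffices to treat the case in which $X$ is a product of one-variable functions bounded by $n^{O(1)}$. In each variable, the corresponding factor of $KX/\Pi$ has norm $n^{O(1)}$ by Lemma~\ref{lem:test} and \eqref{eq:coef}. By Lemma~\ref{lem:cutoff}, the cutoff changes that factor by $\negl$ in norm. Multiplying over the variables proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:GH}]
If $X$ is homogeneous and $xX$ has degree $t$, then $\D X=tX$. So Lemma~\ref{lem:small} gives the exact identity
\[
H[x\,\pi_G(\D)X^\flat]=aG[x\,\pi_H(\D)X^\flat].
\]
We have $\D/2=\frac12+\sum_\psi s\partial_s$. By Vandermonde's identity,
\[
\frac{(\D/2)_j}{j!}=\sum_{j_*+\sum_\psi j_\psi=j}\binom{j-1/2}{j_*}\prod_\psi\frac{s^{j_\psi}\partial_s^{j_\psi}}{j_\psi!}.
\]
By the proof of Lemma~\ref{lem:test}, $(\D/2)_jX$ is therefore bounded by $C^jj!\sup|X|$ on a smaller domain. Since $1/n\le\nu^2$, the functions $X^G=\pi_G(\D)X$ and $X^H=\pi_H(\D)X$ have the stated form.

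Reducing to products as in the previous proof, Lemma~\ref{lem:cutoff} gives $\|(\D/2)_j(X-X^\flat)\|\le\negl C^jj!^{3/2}$ for $j\le a$. The series $\sum_j(C\nu)^jj!^{3/2}/(2j)!$ is bounded. So removing the cutoff changes each side of the identity by $\negl$.
\end{proof}

\end{document}
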